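\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[a4paper]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Wex}{\mathbf{Wex}}
\newcommand{\Bf}{\mathbf{BiFun}}
\newcommand{\Cbf}{\mathbf{CBiFun}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Serre}{\mathbf{Serre}}
\newcommand{\df}{\operatorname{\mathbf{def}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\md}{mod}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
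\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Posets of exact and weakly exact structures]{On the posets of exact and weakly exact structures of an arbitrary additive category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the weakly exact structures on an arbitrary additive category. This removes the hypothesis of weak idempotent completeness from the classification of Baillargeon, Br\"ustle, Gorsky and Hassoun, and gives a necessary and sufficient condition for a greatest weakly exact structure to exist. The condition can fail: we exhibit two exact structures that lie in no common weakly exact structure. In particular, contrary to a theorem of Rump, an additive category need not have a greatest exact structure.

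We then determine which posets occur. A poset with at most $\aleph_1$ compact elements is the poset of exact structures of an essentially small additive category if and only if it is a distributive Scott domain. The bound $\aleph_1$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the poset $\Wex(\A)$ of \emph{weakly exact structures} on an additive category $\A$, together with its subposet $\Ex(\A)$ of Quillen exact structures. We make no assumption on the splitting of idempotents in $\A$.

The usual approach to these posets is to find a greatest structure first and then to classify its substructures. Sieg and Wegner \cite{SW} proved that the stable short exact sequences of Richman and Walker \cite{RW} form the greatest exact structure on a preabelian category, and Crivei \cite{Cr11} extended this to weakly idempotent complete categories. For idempotent complete categories, exact structures have been classified by Serre subcategories \cite{En18,FG} and by Ziegler spectra \cite{Sc,Sa}, and there are $n$-exact and dg analogues \cite{Kl,Og}.

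Weakly exact structures, in which admissible monics and epics need not be closed under composition, were introduced by Baillargeon, Br\"ustle, Gorsky and Hassoun \cite{BBGH}. They showed that if $\A$ is weakly idempotent complete, or more generally satisfies a closure condition from \cite{Cr12}, then the stable sequences form the greatest weakly exact structure. For essentially small $\A$ they deduced that $\Wex(\A)$ is then the lattice of topologizing subcategories of a category of defects.

For general $\A$ the stable sequences need not form an exact structure \cite{Ru15}. Here the literature relies on Rump's statement \cite[Corollary 2]{Ru11} that every additive category has a greatest exact structure $\E_{max}$, and \cite{BBGH} describes the part of $\Wex(\A)$ below $\E_{max}$. We show in Section \ref{sec:36} that \emph{this statement is false}. The category of finite abelian groups whose order is a power of $6$, with the cyclic group of order $36$ left out, carries two exact structures that have no upper bound, even in $\Wex(\A)$. The verification is short and uses only Baer sums.
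\medskip

A general classification therefore cannot start from a greatest structure on $\A$. We work instead with the bifunctor $\bE$ of stable extensions on the idempotent completion of $\A$, and with its abelian category of defects $\df\bE$. We call a sub-bifunctor, or a defect, \emph{adapted} to $\A$ if its sequences have their middle term in $\A$ whenever both end terms are in $\A$. In Sections \ref{sec:bifunctors} and \ref{sec:defects} we construct isomorphisms of posets
\[\begin{array}{ccccc}
\Wex(\A)&\cong&\Bf_\A(\bE)&\cong&\Top_\A(\df\bE)\\
\cup&&\cup&&\cup\\
\Ex(\A)&\cong&\Cbf_\A(\bE)&\cong&\Serre_\A(\df\bE)
\end{array}\]
(Theorems \ref{thm:main} and \ref{thm:defects}). The middle column consists of the adapted sub-bifunctors and the closed ones among them. The right column, for which $\A$ is essentially small, consists of the topologizing and the Serre subcategories all of whose objects are adapted.

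Theorem \ref{thm:greatest} decides, in terms of $\A$ alone, when a greatest weakly exact structure exists, and describes it. When it exists it need not be exact (Section \ref{sec:A3}), even if there is also a greatest exact structure (Section \ref{sec:cusp}).
\medskip

Since $\Ex(\A)$ need not be a lattice, one may ask what it can be. We show in Section \ref{sec:posets} that it is always a \emph{distributive Scott domain}. Conversely, every such domain with at most $\aleph_1$ compact elements is isomorphic to $\Ex(\A)$ for a category $\A$ with $\Wex(\A)=\Ex(\A)$ (Theorem \ref{thm:realisation}). For instance, every finite simplicial complex occurs. The bound $\aleph_1$ cannot be raised (Theorem \ref{thm:optimal}).

\section{Acknowledgements}

Several ideas used here are due to others. The comparison with the idempotent completion follows Crivei \cite{Cr12}. His Proposition 3.3 decides when a given exact structure on the completion restricts to $\A$, and his Example 3.6 already obtains an additive category by restricting the multiplicities of indecomposable modules. The extension of an exact structure to the completion is in \cite[Proposition 6.13]{Bu}. The part of Theorem \ref{thm:main} that concerns exact structures is close to these results. The passage from sub-bifunctors to defects is taken from \cite{En21,BBGH}. The cardinal bounds rest on theorems of Wehrung \cite{We} and R\r{u}\v{z}i\v{c}ka \cite{Ruz}.

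\section{Weakly exact structures and dense subcategories}

Subcategories are full and closed under isomorphisms. An additive subcategory contains $0$ and is closed under finite direct sums. Until Section \ref{sec:defects} we allow posets and extension groups to be large.

\subsection{Weakly exact and exact structures}

A \emph{short exact sequence} in an additive category is a kernel-cokernel pair $X\xrightarrow{i}Y\xrightarrow{d}Z$. If it belongs to a given class $\W$, we call $i$ an \emph{admissible monic} and $d$ an \emph{admissible epic} of $\W$.

\begin{definition}\cite{BBGH}
A class $\W$ of short exact sequences, closed under isomorphisms and finite direct sums, is a \emph{weakly exact structure} if
\begin{enumerate}
\item all identities are admissible monics and admissible epics;
\item pushouts of admissible monics along arbitrary morphisms exist and are admissible monics;
\item pullbacks of admissible epics along arbitrary morphisms exist and are admissible epics.
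\end{enumerate}
It is an \emph{exact structure} if moreover the admissible monics and the admissible epics are each closed under composition.
\end{definition}

The latter notion is Quillen's, since his axioms imply closure under direct sums \cite[Proposition 2.9]{Bu}.

\begin{definition}\cite{RW,Cr11}
A short exact sequence $(i,d)$ is \emph{stable} if all pushouts of $i$ exist and are kernels, and all pullbacks of $d$ exist and are cokernels.
\end{definition}

Every member of a weakly exact structure is stable.

\begin{theorem}\label{thm:crivei}(\cite[Theorem 3.5]{Cr11}, see also \cite[Theorem 6.3]{Po})
Let $\B$ be an additive category which is weakly idempotent complete, that is, in which every retraction has a kernel. Then the stable sequences form an exact structure on $\B$.
\end{theorem}

\subsection{Dense subcategories}

An additive subcategory $\A$ of an additive category $\B$ is \emph{dense} if for each $T\in\B$ there is $T'\in\B$ with $T\oplus T'\in\A$. Up to equivalence, every additive category is a dense subcategory of its idempotent completion. In that case the next lemma is due to Crivei \cite[Lemma 2.2, Proposition 2.7]{Cr12}.

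\begin{lemma}\label{lem:dense}
Let $\A$ be dense in a weakly idempotent complete category $\B$.
\begin{itemize}
\item[(a)] A diagram in $\A$ is a kernel, cokernel, pullback or pushout diagram in $\A$ if and only if it is one in $\B$.
\item[(b)] A sequence which is stable in $\A$ is stable in $\B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each universal property says that a natural transformation between additive functors of a test object is bijective. If this holds at $T\oplus T'$, it holds at $T$. The converse is clear since $\A$ is full.

(b) Let $X\xrightarrow{i}Y\to Z$ be stable in $\A$. It is short exact in $\B$ by (a). Given $a\colon X\to T$ in $\B$, choose $T'$ with $T\oplus T'\in\A$. Let $j\colon T\oplus T'\to S$ and $b\colon Y\to S$ form the pushout of $i$ along $\binom a0$ in $\A$. By (a) this is a pushout in $\B$, and $j$ is the kernel in $\B$ of some morphism $q$.

There is $r\colon S\to T'$ with $rj=(0\ 1)$ and $rb=0$. It is a retraction, so it has a kernel $S_0$, and we may write $S=S_0\oplus T'$, $j=j_0\oplus1$ and $b=\binom{b_0}{0}$. Morphisms out of $S_0$ are the morphisms out of $S$ that vanish on $T'$. Hence $j_0$ and $b_0$ form a pushout of $i$ along $a$. Moreover $q=(q_0\ 0)$, and $j_0$ is a kernel of $q_0$. Pullbacks are dual.
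\end{proof}

\subsection{Example}\label{sec:36}

\begin{theorem}\label{thm:36}
Let $\A$ be the category of finite abelian groups whose order is a power of $6$ and which are not isomorphic to $\ZZ/36$. Then $\A$ is additive, and it has two exact structures that are not contained in a common weakly exact structure. In particular, neither $\Ex(\A)$ nor $\Wex(\A)$ is a lattice or has a greatest element.
\end{theorem}

\begin{proof}
Let $\B$ be the abelian category of abelian groups of order $2^a3^b$ with $a,b\geq0$. For $p=2,3$ let $\E_p$ consist of the short exact sequences in $\B$ whose $p$-primary part splits. The category $\B$ is the product of its two primary parts, and $\E_p$ is the product of the split structure on one with the abelian structure on the other. So $\E_p$ is an exact structure.

Suppose that $X\to Y\to Z$ is short exact in $\B$, with $X,Z\in\A$ and $Y\notin\A$. The order of $Y$ is a power of $6$, so $Y\cong\ZZ/36$. Neither $X$ nor $Z$ is isomorphic to $Y$, so both have order $6$. As $\ZZ/4$ and $\ZZ/9$ are indecomposable, the sequence lies neither in $\E_2$ nor in $\E_3$.

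Thus $\A$ is closed under direct sums and under extensions in $\E_p$. By \cite[Lemma 10.20]{Bu}, the sequences of $\E_p$ with terms in $\A$ form an exact structure $\E_p|_\A$ on $\A$. Also $\A$ is dense in $\B$, since adding $(\ZZ/2)^{b+3}\oplus(\ZZ/3)^{a+3}$ to a group of order $2^a3^b$ gives an object of $\A$.

Let $\xi\in\Ext^1_\ZZ(\ZZ/6,\ZZ/6)$ be the class of $\ZZ/6\to\ZZ/36\to\ZZ/6$. Since $6\xi=0$, we have $\xi=4\xi+3\xi$. Here $4\xi$ is represented by a sequence in $\E_2|_\A$ and $3\xi$ by a sequence in $\E_3|_\A$. Suppose that a weakly exact structure on $\A$ contains both sequences. Then it contains their direct sum, the pushout of this sum along the codiagonal of $\ZZ/6$, and the pullback of the result along the diagonal. By Lemma \ref{lem:dense}(a), this pushout and this pullback are those of $\B$. So the last sequence represents the Baer sum $\xi$, and its middle term $\ZZ/36$ lies in $\A$. This is a contradiction.
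\end{proof}

\begin{remark}
Theorem \ref{thm:36} contradicts \cite[Corollary 2]{Ru11}. It also shows that the consequences \cite[Theorem 5.3]{BHLR} and \cite[Corollary C]{En21}, each of which makes $\Ex(\A)$ a lattice, need an extra hypothesis. Weak idempotent completeness suffices, by Theorem \ref{thm:crivei}.

Exact dg structures on a category concentrated in degree zero are Quillen exact structures. So the example also applies to Chen's greatest exact dg structure, in the generality recalled in \cite[Theorem 2.19]{Og}. It does not affect the main theorem of \cite{Og}, which assumes idempotent completeness. None of the results that we use below depends on \cite{Ru11}.
\end{remark}

\section{Adapted sub-bifunctors of $\Ext^1$}\label{sec:bifunctors}

From now on $\A$ is an arbitrary additive category, given as a dense subcategory of a weakly idempotent complete category $\B$. One can always take the idempotent completion for $\B$, and one can take $\B=\A$ if $\A$ is weakly idempotent complete.

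We write $\bE(Z,X)$ for the group of classes of stable sequences $X\to Y\to Z$ in $\B$, and $a_*$, $c^*$ for pushout and pullback. By Theorem \ref{thm:crivei}, $\bE$ is an additive bifunctor. Its additive sub-bifunctors form a complete lattice $\Bf(\bE)$.

\subsection{From sub-bifunctors to weakly exact structures}

For $F\in\Bf(\bE)$ let $\W_F$ consist of the stable sequences of $\B$ whose class lies in $F$. The class of a direct sum is
\[\xi_1\oplus\xi_2=(\iota_1)_*\pi_1^*\xi_1+(\iota_2)_*\pi_2^*\xi_2,\]
where $\iota_k$ and $\pi_k$ are the inclusions and projections. Conversely, each $\xi_k$ is a pullback of a pushout of $\xi_1\oplus\xi_2$. Hence a direct sum of two stable sequences lies in $\W_F$ if and only if both do, and $\W_F$ is a weakly exact structure on $\B$. We call $F$ \emph{closed} if $\W_F$ is exact; compare \cite{DRSS}. We denote by $\W_F|_\A$ the class of sequences in $\W_F$ with all three terms in $\A$.

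\begin{definition}
A sub-bifunctor $F\in\Bf(\bE)$ is \emph{adapted} to $\A$ if $Y\in\A$ for every sequence $X\to Y\to Z$ in $\W_F$ with $X,Z\in\A$. We write $\Bf_\A(\bE)$ for the poset of adapted sub-bifunctors and $\Cbf_\A(\bE)$ for the subposet of closed ones.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $F$ be adapted. Then $\W_F|_\A$ is a weakly exact structure on $\A$. It is exact if and only if $F$ is closed.
\end{lemma}

\begin{proof}
The class $\W_F|_\A$ contains the split sequences $X\to X\oplus Z\to Z$ with $X,Z\in\A$, and it is closed under isomorphisms and direct sums. A pushout or pullback of one of its members along a morphism of $\A$, formed in $\B$, lies in $\W_F$ and has its end terms in $\A$. So it lies in $\W_F|_\A$. This proves the first claim. If $F$ is closed, then $\W_F|_\A$ is exact by \cite[Lemma 10.20]{Bu}.

Suppose that $\W_F|_\A$ is exact. Let $i\colon X\to Y$ and $j\colon Y\to V$ be admissible monics of $\W_F$, with cokernels $Z$ and $U$. Choose $X',Z',U'$ such that $X\oplus X'$, $Z\oplus Z'$ and $U\oplus U'$ are in $\A$. Adding split sequences, we obtain two members of $\W_F$:
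\begin{gather*}
X\oplus X'\longrightarrow Y\oplus X'\oplus Z'\longrightarrow Z\oplus Z',\\
Y\oplus X'\oplus Z'\longrightarrow V\oplus X'\oplus Z'\oplus U'\longrightarrow U\oplus U'.
\end{gather*}
As $F$ is adapted, the first lies in $\A$, and then so does the second. The composite of their monics is therefore an admissible monic of $\W_F|_\A$. It equals $ji\oplus s$, where $s\colon X'\to X'\oplus Z'\oplus U'$ is the inclusion.

By Theorem \ref{thm:crivei}, $ji$ is the monic of a stable sequence $\eta$ in $\B$. We have just shown that the direct sum of $\eta$ and a split sequence lies in $\W_F$. Hence $\eta\in\W_F$. The argument for epics is dual, so $F$ is closed.
\end{proof}

\subsection{From weakly exact structures to sub-bifunctors}

\begin{lemma}\label{lem:extend}
Restriction is an isomorphism from $\Bf(\bE)$ onto the poset of additive sub-bifunctors of $\bE|_{\A^{op}\times\A}$.
\end{lemma}

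\begin{proof}
Let $G$ be an additive sub-bifunctor of the restriction. Let $\widetilde G(Z,X)$ consist of those $\xi\in\bE(Z,X)$ such that $c^*a_*\xi\in G(Z',X')$ for all $a\colon X\to X'$ and $c\colon Z'\to Z$ with $X',Z'\in\A$. Then $\widetilde G$ is an additive sub-bifunctor of $\bE$ that restricts to $G$.

If $F$ also restricts to $G$, then $F\subseteq\widetilde G$. Conversely, let $\xi\in\widetilde G(Z,X)$. By density we can choose $a$ and $c$ as above with $a'a=1_X$ and $cc'=1_Z$ for some $a',c'$. Then $\xi=(c')^*a'_*(c^*a_*\xi)$ lies in $F$. So restriction and $G\mapsto\widetilde G$ are mutually inverse, and both preserve inclusions.
\end{proof}

\begin{theorem}\label{thm:main}
For every additive category $\A$, the map $F\mapsto\W_F|_\A$ gives isomorphisms of posets
\[\Bf_\A(\bE)\cong\Wex(\A)\qquad\text{and}\qquad\Cbf_\A(\bE)\cong\Ex(\A).\]
\end{theorem}

\begin{proof}
The map is well defined by Lemma \ref{lem:restrict}. If $F$ is adapted and $X,Z\in\A$, then $F(Z,X)$ is exactly the set of classes of sequences $X\to Y\to Z$ in $\W_F|_\A$. So for adapted $F$ and $F'$, Lemma \ref{lem:extend} shows that $F\subseteq F'$ if and only if $\W_F|_\A\subseteq\W_{F'}|_\A$.

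To prove surjectivity, let $\W\in\Wex(\A)$. Its members are stable in $\B$ by Lemma \ref{lem:dense}(b). Their classes therefore form subsets $G(Z,X)\subseteq\bE(Z,X)$ for $X,Z\in\A$. By the axioms and Lemma \ref{lem:dense}(a), these subsets are preserved by $a_*$ and $c^*$ for all morphisms $a,c$ of $\A$. They contain $0$, which is a pullback of $X\xrightarrow{1}X\to0$. They are subgroups, because
\[-\xi=(-1)_*\xi\qquad\text{and}\qquad\xi+\xi'=\Delta^*\nabla_*(\xi\oplus\xi'),\]
where $\Delta$ is the diagonal and $\nabla$ the codiagonal.

By Lemma \ref{lem:extend}, $G$ is the restriction of some $F\in\Bf(\bE)$. A sequence in $\W_F$ with end terms in $\A$ has its class in $G$, so it is isomorphic to a member of $\W$. Hence $F$ is adapted and $\W_F|_\A=\W$. The second isomorphism now follows from Lemma \ref{lem:restrict}.
\end{proof}

\subsection{The greatest weakly exact structure}

\begin{definition}
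A short exact sequence $\xi$ in $\A$ is \emph{totally stable} if, for every $n\geq1$, the sequence $\xi^{\oplus n}$ and all its pushouts along morphisms of $\A$ are stable in $\A$.
\end{definition}

\begin{theorem}\label{thm:greatest}
A short exact sequence in $\A$ belongs to some weakly exact structure if and only if it is totally stable. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $\A$ has a greatest weakly exact structure $\W_{max}$;
\item[(ii)] any two weakly exact structures on $\A$ are contained in a third;
\item[(iii)] the direct sum of two totally stable sequences is totally stable.
\end{itemize}
In this case $\W_{max}$ is the class of totally stable sequences.
\end{theorem}

\begin{proof}
Members of a weakly exact structure are totally stable by the axioms. Conversely, let $\xi$ be totally stable. It is stable in $\B$, so it generates a sub-bifunctor $F\in\Bf(\bE)$. The elements of $F(Z',X')$ are the finite sums
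\[\sum_{k=1}^n c_k^*(a_k)_*\xi=c^*a_*(\xi^{\oplus n}),\qquad a=(a_1,\dots,a_n),\quad c=(c_1,\dots,c_n)^t.\]
Let $X',Z'\in\A$. The pushout of $\xi^{\oplus n}$ along $a$ exists in $\A$ and is stable, so its pullback along $c$ exists in $\A$. By Lemma \ref{lem:dense}(a) the resulting sequence represents $c^*a_*(\xi^{\oplus n})$. Thus $F$ is adapted, and $\xi$ lies in the weakly exact structure $\W_F|_\A$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are now immediate. The class of totally stable sequences is the union of all weakly exact structures, so it satisfies every axiom except possibly closure under direct sums. Under (iii) it is therefore the greatest weakly exact structure.
\end{proof}

If the stable sequences of $\A$ form an exact structure, then they are all totally stable. This recovers the existence theorem of \cite[Section 3.5]{BBGH}.

\subsection{Example}\label{sec:A3}

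Let $\B$ be the category of finite-dimensional representations of $1\to2\to3$ over a field. The extension groups between indecomposables are spanned by
\begin{gather*}
\alpha\colon P_3\to P_2\xrightarrow{c}S_2,\qquad
\beta\colon S_2\to I_2\to S_1,\qquad
\gamma\colon P_2\to P_1\oplus S_2\xrightarrow{g}I_2,\\
\delta\colon P_3\to P_1\xrightarrow{d}I_2,\qquad
\epsilon\colon P_2\to P_1\to S_1.
\end{gather*}
The thirteen sub-bifunctors are listed in \cite[Section 4.3]{BBGH}. Those containing neither $\delta$ nor $\epsilon$ are spanned by the eight subsets of $\{\alpha,\beta,\gamma\}$. Five of them are closed, and these are framed in the following diagram.
\begin{center}
\begin{tikzpicture}
\node[draw] (0) at (0,0) {$\emptyset$};
\node[draw] (a) at (-2,1) {$\alpha$};
\node[draw] (c) at (0,1) {$\gamma$};
\node[draw] (b) at (2,1) {$\beta$};
\node (ac) at (-2,2) {$\alpha,\gamma$};
\node[draw] (ab) at (0,2) {$\alpha,\beta$};
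\node (bc) at (2,2) {$\beta,\gamma$};
\node (t) at (0,3) {$\alpha,\beta,\gamma$};
\foreach \x/\y in {0/a,0/b,0/c,a/ac,a/ab,b/ab,b/bc,c/ac,c/bc,ac/t,ab/t,bc/t}
  \draw (\x) -- (\y);
\end{tikzpicture}
\end{center}

Let $\A$ consist of all representations not isomorphic to $P_1$. This is a dense additive subcategory. As $P_1$ is uniserial of length three, every short exact sequence with middle term $P_1$ and non-zero end terms is isomorphic to $\delta$ or $\epsilon$. By Theorem \ref{thm:main}, the diagram is $\Wex(\A)$ and its framed part is $\Ex(\A)$. So $\W_{max}$ exists and is not exact, while $\Ex(\A)$ has two maximal elements.

\begin{remark}
The approach of \cite{Ru11} passes through a greatest \emph{left exact structure}. A left exact structure is a class of cokernels that contains the identities, is closed under composition, has all pullbacks and is closed under them, and contains $v$ whenever it contains $vu$ and $v$ has a kernel. The admissible epics of an exact structure form such a class.

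In this example no such class contains both $c$ and $g$, so a greatest one does not exist. Indeed, it would contain the pullback $1_{P_1}\oplus c$ of $c$, the composite $h=g(1_{P_1}\oplus c)$, and the pullback $h\oplus1_{S_2}$ of $h$. Since $P_1\oplus P_2$ is projective, $h\oplus1_{S_2}$ factors through $d\oplus1_{S_2}$, which has the kernel $P_3$. So the class would contain $d\oplus1_{S_2}$. But the pullback of this morphism along the inclusion $I_2\to I_2\oplus S_2$ is $P_1\notin\A$.
\end{remark}

\section{Adapted defects and topologizing subcategories}\label{sec:defects}

In the rest of the article $\A$ and $\B$ are essentially small.

\subsection{From sub-bifunctors to defects}

The \emph{defect} of a stable sequence $X\to Y\xrightarrow{d}Z$ in $\B$ is the functor $\coker\Hom_\B(-,d)$. For $F\in\Bf(\bE)$ let $\df F$ be the category of functors isomorphic to defects of members of $\W_F$.

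An additive subcategory of an abelian category $\cC$ is \emph{topologizing} if it is closed under subquotients. It is \emph{Serre} if it is also closed under extensions. These subcategories form complete lattices $\Top(\cC)$ and $\Serre(\cC)$. We need the following result on the substructures of a fixed exact structure.

\begin{theorem}\label{thm:known}(\cite[Proposition 2.9, Theorem B]{En21}, \cite[Section 7.8]{BBGH})
The category $\df\bE$ is abelian, and $F\mapsto\df F$ is an isomorphism $\Bf(\bE)\cong\Top(\df\bE)$. A stable sequence lies in $\W_F$ if and only if its defect lies in $\df F$. The bifunctor $F$ is closed if and only if $\df F$ is Serre.
\end{theorem}

\begin{definition}
An object $M\in\df\bE$ is \emph{adapted} to $\A$ if every stable sequence of $\B$ with defect isomorphic to $M$ and end terms in $\A$ has its middle term in $\A$. We write $\Top_\A(\df\bE)$ and $\Serre_\A(\df\bE)$ for the posets of topologizing, respectively Serre, subcategories consisting of adapted objects.
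\end{definition}

\begin{theorem}\label{thm:defects}
For every essentially small additive category $\A$ there are isomorphisms of posets
\[\Wex(\A)\cong\Top_\A(\df\bE)\qquad\text{and}\qquad\Ex(\A)\cong\Serre_\A(\df\bE).\]
A subcategory $\T$ corresponds to the class of stable sequences of $\B$ with terms in $\A$ and defect in $\T$.
\end{theorem}

\begin{proof}
By the second sentence of Theorem \ref{thm:known}, a sub-bifunctor $F$ is adapted if and only if every object of $\df F$ is adapted. Now combine Theorems \ref{thm:main} and \ref{thm:known}.
\end{proof}

If $\A=\B$, every defect is adapted, and this is the classification of \cite{BBGH}.

\subsection{Example}\label{sec:cusp}

We show that a greatest exact structure and a greatest weakly exact structure can both exist and be different.

Let $R=\mathbb C[[t^2,t^3]]$ and $N=\mathbb C[[t]]$, and let $\B$ be the category of finitely generated torsion-free $R$-modules. Every object of $\B$ is a direct sum of copies of $R$ and $N$ \cite[Chapter 5]{Yo}. The kernel-cokernel pairs in $\B$ are the short exact sequences of modules with terms in $\B$. They form an exact structure, so all of them are stable.

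The defects are thus the finitely presented functors that vanish at $R$. Evaluation at $N$ identifies $\df\bE$ with $\md\Gamma$, where $\Gamma$ is $\End_R(N)=N$ modulo the maps that factor through free modules. Since $\Hom_R(N,R)=t^2N$, we get $\Gamma=\mathbb C[t]/(t^2)$.

Let $\A$ be the dense additive subcategory of modules isomorphic to neither $R$ nor $R^2$. By counting ranks, a sequence with end terms in $\A$ and middle term outside $\A$ has the form $N\to R^2\to N$. Any such sequence has defect $\Gamma$. One exists, because the surjection $(1,t)\colon R^2\to N$ has kernel isomorphic to $t^2N\cong N$. So the adapted objects are the $\Gamma$-modules not isomorphic to $\Gamma$.

The topologizing subcategories of $\md\Gamma$ are $0$, the semisimple modules, and $\md\Gamma$. The second is not Serre, and the third contains $\Gamma$. Hence the split structure is the only exact structure on $\A$, whereas $\Wex(\A)$ is a chain with two elements.

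\section{Poset structures}\label{sec:posets}

\subsection{Definitions}

Directed sets are non-empty. An element $k$ of a poset is \emph{compact} if, whenever $k$ lies below the join of a directed subset, it lies below a member of that subset.

\begin{definition}
A \emph{Scott domain} is a non-empty poset in which every directed subset has a join, every subset that is bounded above has a join, and every element is a join of compact elements. It has a least element $0$, and its intervals $[0,x]$ are complete lattices. We call it \emph{distributive}, or \emph{modular}, if all these lattices are.

An \emph{algebraic lattice} is a Scott domain with a greatest element. A subset of a complete lattice is \emph{Scott closed} if it is a lower set closed under directed joins.
\end{definition}

Any two elements of a Scott domain have a meet, namely the join of their lower bounds. The finite Scott domains are the non-empty finite meet-semilattices. A non-empty Scott closed subset of an algebraic lattice is clearly a Scott domain. We need a converse in the distributive case.

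\begin{lemma}\label{lem:embed}
Let $D$ be a distributive Scott domain with at most $\aleph_1$ compact elements. Then $D$ is isomorphic to a Scott closed subset of a distributive algebraic lattice that has at most $\aleph_1$ compact elements and whose greatest element is compact.
\end{lemma}

\begin{proof}
In each $[0,x]$ we have $y\wedge\bigvee_i z_i=\bigvee_i(y\wedge z_i)$. Indeed, a compact element below the left side lies below $y$ and below a finite join of the $z_i$, hence below the right side. It follows that
\[L=\Big\{\ell\in\prod_{x\in D}[0,x]\ \Big|\ \ell_y=\ell_x\wedge y\text{ whenever }y\leq x\Big\}\]
is closed under arbitrary joins and binary meets in the product. So $L$ is a complete distributive lattice. Define $\iota\colon D\to L$ by $\iota(d)_x=d\wedge x$. Then
\begin{equation}\label{eq:iota}
\iota(d)\leq\ell\iff\ell_d=d.
\end{equation}
The forward implication is seen in the component $d$. If $\ell_d=d$, then $\ell_x\geq\ell_{d\wedge x}=d\wedge x$ for all $x$, which gives the converse. In particular $\iota$ is an order embedding.

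The image of $\iota$ is a lower set: if $\ell\leq\iota(d)$, then $\ell_x=\ell_x\wedge d\wedge x=\ell_{d\wedge x}=\ell_d\wedge x$, so $\ell=\iota(\ell_d)$. The map $\iota$ preserves all existing joins: if $d=\bigvee d_i$ and $\ell\geq\iota(d_i)$ for all $i$, then $\ell_d\geq\ell_{d_i}=d_i$ for all $i$, so $\ell_d=d$. Hence $\iota(D)$ is Scott closed.

By \eqref{eq:iota}, $\iota(k)$ is compact whenever $k$ is compact, and $\ell=\bigvee_x\iota(\ell_x)$ for every $\ell\in L$. So every element of $L$ is a join of elements $\iota(k)$ with $k$ compact. Thus $L$ is algebraic and its compact elements are the finite joins of these, of which there are at most $\aleph_1$. Finally, adjoin a new greatest element to $L$. It is compact, and all the other properties are preserved.
\end{proof}

\subsection{The domains of weakly exact and exact structures}

\begin{proposition}\label{prop:domain}
The poset $\Wex(\A)$ is a modular Scott domain, and $\Ex(\A)$ is a distributive Scott domain.
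\end{proposition}

\begin{proof}
In the lattices $\Top(\df\bE)$ and $\Serre(\df\bE)$, directed joins are unions. So subcategories generated by one object are compact, and both lattices are algebraic. For the same reason $\Top_\A(\df\bE)$ and $\Serre_\A(\df\bE)$ are Scott closed subsets, and they contain $0$.

The lattice $\Top(\df\bE)\cong\Bf(\bE)$ is modular, since meets and joins of sub-bifunctors are intersections and sums of subgroups. The lattice of Serre subcategories is well known to be distributive. Indeed, an object of $\cS_1\vee\cS_2$ has a finite filtration with factors in $\cS_1\cup\cS_2$, and if the object lies in a Serre subcategory $\cS$, then so do the factors. Now apply Theorem \ref{thm:defects}.
\end{proof}

\subsection{From domains to additive categories}

\begin{proposition}\label{prop:construct}
Let $\K$ be an essentially small abelian category in which every short exact sequence splits, and let $D\subseteq\Serre(\K)$ be non-empty and Scott closed. Then there is an essentially small additive category $\A$ with $\Wex(\A)=\Ex(\A)\cong D$.
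\end{proposition}

\begin{proof}
Fix a field $\Bbbk$. Let $\B$ be the category of triples $Y=(P,e,V)$, where $P\in\K$, $e$ is an endomorphism of $P$ with $e^2=0$, and $V$ is a finite-dimensional $\Bbbk$-vector space. A morphism consists of a morphism in $\K$ commuting with the endomorphisms, and a linear map. This category is abelian, so $\bE=\Ext^1_\B$.

Put $HY=\ker e/\im e$. A short exact sequence $\xi\colon X\xrightarrow{i}Y\xrightarrow{d}Z$ has a connecting morphism $h(\xi)$, which fits into an exact sequence
\begin{equation}\label{eq:les}
HY\xrightarrow{Hd}HZ\xrightarrow{h(\xi)}HX\xrightarrow{Hi}HY.
\end{equation}

\emph{Step 1: the map $h\colon\bE(Z,X)\to\Hom_\K(HZ,HX)$ is an isomorphism of bifunctors.}
It is natural and compatible with direct sums, hence additive. Since sequences in $\K$ split, each object of $\B$ is a direct sum of objects of the three forms
\[(P,0,0),\qquad C(Q)=\big(Q\oplus Q,\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),0\big),\qquad(0,0,V).\]
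For $Y=(P,e,V)$ we have natural isomorphisms $\Hom(C(Q),Y)\cong\Hom(Q,P)$ and $\Hom(Y,C(Q))\cong\Hom(P,Q)$. So $C(Q)$ is projective and injective, as is $(0,0,V)$, and $H$ vanishes on both.

It remains to consider $X=(P,0,0)$ and $Z=(Q,0,0)$. Every extension is then equivalent to one with middle term $\big(P\oplus Q,\left(\begin{smallmatrix}0&f\\0&0\end{smallmatrix}\right),0\big)$ and the canonical maps. Here $f\colon Q\to P$ is arbitrary, and it is the connecting morphism. So $h$ is bijective.

\emph{Step 2: $\Bf(\bE)\cong\Serre(\K)$, and every sub-bifunctor is closed.}
By Step 1, a sub-bifunctor is determined by its values on the objects $(P,0,0)$, and the sub-bifunctors correspond bijectively to the ideals $I$ of the category $\K$, by $I\mapsto h^{-1}(I)$. Every morphism $f$ of $\K$ is a retraction followed by a section, so $f\in I$ if and only if $1_{\im f}\in I$. The objects $P$ with $1_P\in I$ are closed under finite sums and summands, so they form a Serre subcategory. Conversely, the morphisms with image in a Serre subcategory $\cS$ are those that factor through an object of $\cS$, and they form an ideal. We obtain an isomorphism $\cS\mapsto F_\cS$, where
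\[F_\cS(Z,X)=\{\xi\in\bE(Z,X)\mid\im h(\xi)\in\cS\}.\]

By \eqref{eq:les}, a monomorphism $i$ is admissible for $F_\cS$ if and only if $\ker Hi\in\cS$. This condition is preserved by composition, because of the exact sequence $0\to\ker Hi\to\ker H(ji)\to\ker Hj$. Epimorphisms are dual. So $F_\cS$ is closed.

\emph{Step 3: the category $\A$.}
Write $\langle P\rangle$ for the Serre subcategory generated by $P\in\K$. Let $\A\subseteq\B$ consist of the zero objects and of the triples $(P,e,V)$ that satisfy one of the following conditions:
\begin{itemize}
\item $\dim V=1$ and $e=0$;
\item $\dim V=2$ and $\langle\im e\rangle\in D$;
\item $\dim V\geq3$.
\end{itemize}
Since $D$ contains the zero subcategory, $\A$ is closed under direct sums. It is dense, as one sees by adding $(0,0,\Bbbk^3)$.

Consider a short exact sequence $\xi$ with end terms in $\A$. Its middle term is in $\A$ if an end term is zero, or if the dimensions of the two vector spaces add up to at least $3$. Otherwise the end terms are $(P,0,\Bbbk)$ and $(Q,0,\Bbbk)$, up to isomorphism, and the middle term is
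\[\big(P\oplus Q,\left(\begin{smallmatrix}0&f\\0&0\end{smallmatrix}\right),\Bbbk^2\big),\qquad f=h(\xi).\]
This object lies in $\A$ if and only if $\langle\im f\rangle\in D$. Every morphism $f$ of $\K$ occurs here, in particular every identity. So $F_\cS$ is adapted if and only if $\langle P\rangle\in D$ for all $P\in\cS$. Since $\cS$ is the directed union of these subcategories and $D$ is Scott closed, this is equivalent to $\cS\in D$. Theorem \ref{thm:main} and Step 2 complete the proof.
\end{proof}

\begin{example}
For $\K=\md\Bbbk^n$, the lattice $\Serre(\K)$ is the power set of $\{1,\dots,n\}$. So the face poset of any finite simplicial complex, with the empty face included, is isomorphic to $\Wex(\A)=\Ex(\A)$ for some $\A$. Here $\A$ is a dense subcategory of the module category of the representation-finite algebra $(\Bbbk[x]/(x^2))^n\times\Bbbk$. For the whole module category of a representation-finite algebra, the lattice of exact structures is boolean \cite{En18}.
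\end{example}

For the general case we use the following theorem.

\begin{theorem}\label{thm:wehrung}\cite{We}
A distributive algebraic lattice with at most $\aleph_1$ compact elements, whose greatest element is compact, is isomorphic to the lattice of two-sided ideals of a unital von Neumann regular ring.
\end{theorem}

\begin{theorem}\label{thm:realisation}
For a poset $D$ with at most $\aleph_1$ compact elements, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is a distributive Scott domain;
\item[(ii)] $D\cong\Ex(\A)$ for an essentially small additive category $\A$;
\item[(iii)] $D\cong\Ex(\A)=\Wex(\A)$ for an essentially small additive category $\A$.
\end{itemize}
In particular, a non-empty finite poset is of the form $\Ex(\A)$ if and only if it is a meet-semilattice whose intervals $[0,x]$ are distributive.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{prop:domain}. Assume (i). By Lemma \ref{lem:embed} and Theorem \ref{thm:wehrung}, $D$ is isomorphic to a Scott closed subset of the ideal lattice of a unital regular ring $R$.

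Let $\K$ be the category of finitely generated projective right $R$-modules. Finitely generated submodules of such modules are direct summands \cite[Theorem 1.11]{Go}. So $\K$ is abelian and its short exact sequences split. By Proposition \ref{prop:construct}, it suffices to recall why $\Serre(\K)$ is isomorphic to the ideal lattice of $R$.

Send an ideal $I$ to $\cS_I=\{P\mid PI=P\}$, and a Serre subcategory to its trace ideal in $R$. Both maps preserve inclusions. The trace of $\cS_I$ is contained in $I$. It equals $I$, because $I$ is the sum of the modules $uR\in\cS_I$ with $u\in I$ idempotent. Conversely, let $I$ be the trace of $\cS$. Then $\cS\subseteq\cS_I$ by the dual basis lemma. Any $P\in\cS_I$ is a quotient of a direct sum of copies of $I$, hence of a direct sum of objects of $\cS$. Being finitely generated projective, it is a summand of a finite such sum, so $P\in\cS$.
\end{proof}

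\subsection{Optimality of the bound}

The next lemma is the usual perspectivity argument for modular lattices, applied to subobjects.

\begin{lemma}\label{lem:con}
For an essentially small abelian category $\cC$, the lattice $\Serre(\cC)$ is isomorphic to the congruence lattice of a lattice.
\end{lemma}

\begin{proof}
Choose a family $(C_j)_{j\in J}$ of objects in which each isomorphism class occurs infinitely often. For finite $I\subseteq J$ put $C_I=\bigoplus_{j\in I}C_j$. Let $M$ be the directed union of the subobject lattices of the $C_I$.

Let $\theta$ be a congruence on $M$, and let $u\leq v\leq C_I$. Take any $j\notin I$ with $C_j\cong v/u$, and let $g\leq v\oplus C_j$ be the graph of the resulting epimorphism $v\to C_j$. Then
\[g\cap v=u,\qquad g\cap C_j=0,\qquad g+v=v+C_j=g+C_j.\]
Joining with $g$, and meeting with $v$ or with $C_j$, gives
\[u\mathrel\theta v\iff g\mathrel\theta(v+C_j)\iff0\mathrel\theta C_j.\]
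So whether $u\mathrel\theta v$ holds depends only on the isomorphism class of $v/u$. Let $\cS_\theta$ consist of the objects isomorphic to some $v/u$ with $u\mathrel\theta v$. For $u\leq w\leq v$ we have $u\mathrel\theta v$ if and only if $u\mathrel\theta w$ and $w\mathrel\theta v$. Hence $\cS_\theta$ is a Serre subcategory. A lattice congruence is determined by the comparable pairs it contains, so $\theta\mapsto\cS_\theta$ is an order embedding.

Given a Serre subcategory $\cS$, the exact functor $\cC\to\cC/\cS$ preserves sums and intersections of subobjects. Having the same image under this functor is therefore a congruence $\theta$ on $M$, and $\cS_\theta=\cS$.
\end{proof}

\begin{theorem}\label{thm:optimal}
There is a distributive Scott domain with $\aleph_2$ compact elements which is not isomorphic to $\Ex(\A)$ for any essentially small additive category $\A$.
\end{theorem}

\begin{proof}
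R\r{u}\v{z}i\v{c}ka \cite{Ruz}, sharpening a result of Wehrung, proved that there is a distributive $(\vee,0,1)$-semilattice of cardinality $\aleph_2$ which is not isomorphic to the semilattice of compact congruences of any lattice. Its ideal lattice $L$ is a distributive algebraic lattice with $\aleph_2$ compact elements, and it is not the congruence lattice of a lattice.

Suppose that $L\cong\Ex(\A)$. By Theorem \ref{thm:defects}, the poset $\Serre_\A(\df\bE)$ has a greatest element $\cC$, and so it equals $\Serre(\cC)$. This contradicts Lemma \ref{lem:con}.
\end{proof}

\subsection{Isomorphisms of posets}

We conclude with the form that the main result of \cite{BBGH} takes without any completeness assumption.

\begin{cor}
Let $\A$ be an essentially small additive category, and let $\bE$ be the bifunctor of stable extensions on its idempotent completion. There are isomorphisms of Scott domains
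\begin{gather*}
\Wex(\A)\cong\Bf_\A(\bE)\cong\Top_\A(\df\bE),\\
\Ex(\A)\cong\Cbf_\A(\bE)\cong\Serre_\A(\df\bE).
\end{gather*}
In each of these posets every element lies below a maximal one, and the poset is a lattice if and only if it has a unique maximal element. In that case it is isomorphic to the lattice of all topologizing, respectively all Serre, subcategories of an abelian category. For $\Wex(\A)$ this happens exactly when the totally stable sequences of $\A$ are closed under direct sums.
\end{cor}

\begin{proof}
The first statement combines Theorems \ref{thm:main} and \ref{thm:defects} with Proposition \ref{prop:domain}. Since directed joins exist, Zorn's lemma places every element below a maximal one. So a unique maximal element is a greatest element. A Scott domain with a greatest element is a complete lattice. Conversely, a Scott domain which is a lattice is directed, and so has a greatest element.

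If the greatest element corresponds to $\T\subseteq\df\bE$, then $\T$ is abelian and the poset is $\Top(\T)$, respectively $\Serre(\T)$. The last statement is Theorem \ref{thm:greatest}.
\end{proof}

\end{document}
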